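\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[all]{xy}
\usepackage[left=3cm,right=3cm,top=2.8cm,bottom=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sB}{{\mathcal B}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\renewcommand{\P}{{\mathbb P}}
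\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\CH}{{\rm CH}}
\newcommand{\dd}{{\rm d}}
\newcommand{\zar}{{\rm zar}}
\newcommand{\nis}{{\rm nis}}
\newcommand{\cdh}{{\rm cdh}}
\newcommand{\surj}{\twoheadrightarrow}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}
\title[An exact criterion for cycles with modulus]{Cycles with modulus and Suslin homology:\\ an exact criterion in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Algebraic cycles, Suslin homology, K\"ahler differentials}
\subjclass[2020]{Primary 14C25; Secondary 14F42, 19E15}
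\maketitle

\begin{quote}\emph{Abstract.}
Let $D$ be an effective Cartier divisor on a smooth projective variety $X$ over an arbitrary field of characteristic zero. We prove that the map from $\CH_0(X|D)$ to the Suslin homology $H^S_0(X\setminus D)$ is an isomorphism if and only if a group $W(D)$, built from the absolute K\"ahler differentials of $D$ alone, vanishes. We make the criterion explicit for reduced divisors on surfaces, for pairs defined over a number field, and for certain cones. The map is an isomorphism for all log canonical pairs. It can fail to be one for normal $D$, contrary to an expectation of Binda and Krishna.
\end{quote}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}
A Chow group with modulus records infinitesimal information along a divisor, while Suslin homology depends only on the complement of that divisor. Binda and Krishna \cite{BK} gave a list of situations in which the two theories nevertheless have the same 0-cycles. In characteristic zero, we replace their list by one condition which is both necessary and sufficient.

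\subsection{Main result}\label{sec:MR}
Let $X$ be a smooth projective scheme of pure dimension $d\ge 1$ over a field $k$, and let $D\subset X$ be an effective Cartier divisor with complement $U$. The Chow group of 0-cycles with modulus of \cite{KS} maps onto the Suslin homology of $U$ (see \cite[Thm.~5.1]{Schmidt}):
\[
\phi_{X|D}\colon \CH_0(X|D)\surj H^S_0(U).
\]
For reduced $D$, this map is an isomorphism by \cite[Thm.~1.1]{BK} in four cases: $D$ has simple normal crossings; $k$ is perfect, $d\le 2$ and $D$ is seminormal; $k$ is algebraically closed of positive characteristic; $k\subseteq\overline{\Q}$. In characteristic zero the kernel is divisible \cite{BCKS}, and it can be nonzero for reduced $D$ \cite[Thm.~1.1]{BK2}.

From now on $k$ has characteristic zero, and we put
\[
r=\trdeg(k/\Q)\in\{0,1,2,\dots,\infty\}.
\]
We do not assume that $D$ is reduced. Let $\Omega^j$ denote the sheaf of K\"ahler $j$-forms over $\Q$, and let $\Phi^j(D)$ be the mapping fiber of $R\Gamma_\zar(D,\Omega^j)\to R\Gamma_\cdh(D,\Omega^j)$. We define
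\begin{equation}\label{eqn:W}
W(D)=\Coker\Big(\dd\colon H^{d-1}\big(\Phi^{d-2}(D)\big)\to H^{d-1}\big(\Phi^{d-1}(D)\big)\Big).
\end{equation}
The two groups on the right are coherent cohomology groups on a log resolution when $r<\infty$ (see Proposition~\ref{prop:W-res}). In that case $W(D)$ is the cokernel of a differential operator between finite-dimensional $k$-vector spaces.

\begin{thm}\label{thm:Main}
There is an exact sequence
\[
W(D)\xrightarrow{\psi}\CH_0(X|D)\xrightarrow{\phi_{X|D}}H^S_0(U)\to 0,
\]
and the following conditions are equivalent.
\begin{enumerate}
\item $\phi_{X|D}$ is an isomorphism.
\item $\phi_{X|D}\otimes\Q$ is an isomorphism.
\item $W(D)=0$.
\end{enumerate}
More precisely, $\psi$ is injective if $r=0$. If $r\ge 1$ and $W(D)\neq 0$, then $\Ker(\phi_{X|D})$ has infinite rank.
\end{thm}

In particular, whether $\phi_{X|D}$ is an isomorphism depends only on the scheme $D$, and not on the variety $X$ which contains it.

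The implication (3) $\Rightarrow$ (1) is in the spirit of \cite{CHW} and \cite{EM}, where the failure of homotopy invariance is measured by comparing the Zariski and cdh cohomology of differential forms. The main point of the theorem is the converse. The kernel of $\psi$ is the image of a $K$-cohomology group whose size is unknown, and we must show that this image is never all of a nonzero $W(D)$. Over a field such as $\Q(t)$, a Mumford-type argument with a generic point of $X$ is not available.

\subsection{Applications}\label{sec:App}
Theorem~\ref{thm:Main} reduces the comparison problem to computations with differential forms. We carry out several of them.

\subsubsection{Change of the base field}
The first application concerns an arbitrary field extension $K/k$.

\begin{cor}\label{cor:Field}
If $\phi_{X_K|D_K}$ is an isomorphism, then so is $\phi_{X|D}$. The converse holds if $K/k$ is algebraic.
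\end{cor}

\subsubsection{Closed differential forms}
Let $\pi\colon Y\to X$ be a log resolution of $D$ which is an isomorphism over $U$, and let $E=\pi^{-1}(D)_{\rm red}$. We let $w$ be the least $j$ for which some closed form in $H^0(X,\Omega^j_{X/k}(D))$ does not lie in $H^0(Y,\Omega^j_{Y/k}(\log E))$. We put $w=\infty$ if there is no such form. This number is independent of $\pi$ and does not change under extension of $k$. An inequality $r\le\infty-2$ is understood to hold for all $r$.

\begin{thm}\label{thm:Forms}
The following hold.
\begin{enumerate}
\item If $r\le w-2$, then $\phi_{X|D}$ is an isomorphism.
\item If $w<\infty$ and $(X,D)$ is defined over a subfield $k_0\subseteq k$ with $\trdeg(k/k_0)\ge w-1$, then $\phi_{X|D}$ is not an isomorphism.
\end{enumerate}
Hence, if $r=\infty$ or if $(X,D)$ is defined over a number field, then $\phi_{X|D}$ is an isomorphism if and only if $r\le w-2$.
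\end{thm}

\subsubsection{Log canonical pairs and surfaces}
For reduced $D$, let $c$ be the codimension in $X$ of the locus where $(X,D)$ is not log canonical. Thus $2\le c\le\infty$.

\begin{thm}\label{thm:LC}
Assume that $D$ is reduced.
\begin{enumerate}
\item We have $w\ge c$. Hence $\phi_{X|D}$ is an isomorphism if $r\le c-2$, and in particular whenever $(X,D)$ is log canonical.
\item If $d=2$, then $\phi_{X|D}$ is an isomorphism if and only if $k\subseteq\overline{\Q}$ or $D$ is seminormal.
\end{enumerate}
\end{thm}

The first part contains all the characteristic zero cases of \cite[Thm.~1.1]{BK}, of which we use the simple normal crossing case in our proofs. The second part says that for surfaces in characteristic zero, the list given there is complete.

\subsubsection{An expectation of Binda and Krishna}
It is expected in \cite[\S~1.1]{BK} that, over a perfect field, seminormality of $D$ suffices in every dimension. The next result shows that normality does not suffice in any dimension $d\ge 3$. It also shows that the numbers $r$, $w$ and $c$ do not decide the question in general.

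\begin{thm}\label{thm:Cone}
Let $d\ge 3$, let $B\subset\P^{d-1}_k$ be a smooth hypersurface of degree $d+1$, and let $D\subset X=\P^d_k$ be the cone over $B$. Let $\mu$ be the rank of the Kodaira--Spencer map ${\rm Der}_\Q(k)\to H^1(B,T_{B/k})$. Then $D$ is normal, and $\phi_{X|D}$ is an isomorphism if and only if $r-\mu\le d-2$.
\end{thm}

For example, take $k=\Q(s,t)$. Then $\phi_{X|D}$ is an isomorphism for the cone $x^4+y^4+z^4+tx^2y^2=0$ in $\P^3_k$, while its kernel has infinite rank for the cone $x^4+y^4+z^4=0$. Both pairs have $w=c=3$.

\vskip .2cm

We obtain no criterion in positive characteristic. Corollary~\ref{cor:Field} fails there, even for separable extensions (see Remark~\ref{remk:char-p}). We leave open the following.

\begin{ques}
For which reduced $D$ is $\phi_{X|D}$ an isomorphism over a given imperfect field?
\end{ques}

\subsection{Overview of proofs}\label{sec:Outline}
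In \S~\ref{sec:Forms} we compute $W(D)$ on a log resolution. In \S~\ref{sec:Pf-main} we use the form of Bloch's formula which follows from the work of R\"ulling and Saito \cite{RS1}, \cite{RS2} to write $\Ker(\phi_{X|D})$ as the cokernel of a map $\rho$ from a $K$-cohomology group to $W(D)$.

To bound the image of $\rho$, we reduce to the case where $k$ is the function field of a smooth $\Q$-variety $S$. We then take iterated residues along a flag which ends at a closed point $s\in S$. Generic freeness for modules over differential operators shows that the residues of a nonzero $W(D)$ fill a nonzero vector space over the number field $\Q(s)$. The residues of classes in the image of $\rho$ come from the $K$-cohomology of the fiber over $s$. Hodge theory and the Bloch--Ogus theorem confine them to a group whose rank is bounded independently of $s$. We conclude by letting $[\Q(s):\Q]$ grow.

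Theorems~\ref{thm:Forms} and~\ref{thm:LC} are proved in \S~\ref{sec:Appl}, and Theorem~\ref{thm:Cone} in \S~\ref{sec:Cone}.

\subsection{Notations}\label{sec:Notn}
Differential forms are taken over $\Q$ unless a subscript such as $/k$ indicates otherwise. The rank of an abelian group $M$ is $\dim_\Q(M\otimes\Q)$. We write $\sZ_0(U)$ for the group of 0-cycles on $U$, and $\sK^M_n$ for the Milnor $K$-sheaf, which is zero for $n<0$. On smooth schemes this sheaf has a Gersten resolution \cite{Kerz}, so that its Zariski and Nisnevich cohomology agree. Sheaves on a closed subscheme are identified with their direct images.

\section{Differential forms along the modulus}\label{sec:Forms}
In this section we describe $W(D)$ in terms of logarithmic forms, and we relate its analogue over $k$ to the number $w$.

\subsection{Review of logarithmic forms}\label{sec:Log}
We fix a projective birational morphism $\pi\colon Y\to X$, an isomorphism over $U$, such that $Y$ is smooth and the support $E$ of $D_Y=\pi^*D$ is a simple normal crossing divisor. For a divisor $A$ supported on $E$, we put
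\[
\Omega^j\tw{A}=\Omega^j_Y(\log E)(-A),\qquad \sG^j=\Omega^j\tw{E}/\Omega^j\tw{D_Y}.
\]
These sheaves form complexes under $\dd$. Their analogues over $k$ are denoted by $\Omega^j_{/k}\tw{A}$ and $\sG^j_{/k}$. The subcomplexes $\Omega^a_k\wedge\sG^{\bullet-a}$ filter $\sG^\bullet$, with graded pieces $\Omega^a_k\otimes_k\sG^{\bullet-a}_{/k}$. We call this the \emph{base filtration}, and we use it for other sheaves of forms too.

Let $Y^0=Y$, and let $Y^a$ be the disjoint union of the $a$-fold intersections of components of $E$. There is a standard exact sequence
\begin{equation}\label{eqn:Strata}
0\to\Omega^j\tw{E}\to\Omega^j_{Y^0}\to\Omega^j_{Y^1}\to\Omega^j_{Y^2}\to\cdots.
\end{equation}

For a complex $\sC^\bullet$ of abelian sheaves supported on $E$, we put
\[
W(\sC^\bullet)=\Coker\big(H^{d-1}(Y,\sC^{d-2})\to H^{d-1}(Y,\sC^{d-1})\big).
\]
Since $\dim E\le d-1$, this is a right exact functor of $\sC^\bullet$, and it equals $H^{d-1}(Y,\sC^{d-1}/\dd\sC^{d-2})$.

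\begin{lem}\label{lem:Graded}
Let $F$ be a component of $E$ whose multiplicity $a$ in $A$ is nonzero. Put $\Sigma=(E-F)|_F$ and $\sC^\bullet=\Omega^\bullet\tw{A}/\Omega^\bullet\tw{A+F}$. Then $\sC^\bullet$ is exact, the residue along $F$ is injective on closed sections of $\sC^j$, and
\[
\sC^j/\dd\sC^{j-1}\cong\Omega^j_F(\log\Sigma)(-A).
\]
In particular, $\sG^\bullet$ is exact. The same statements hold for forms over $k$.
\end{lem}
\begin{proof}
Consider the residue sequence
\[
0\to\Omega^j_F(\log\Sigma)(-A)\to\sC^j\xrightarrow{\Res}\Omega^{j-1}_F(\log\Sigma)(-A)\to 0.
\]
Let $h\colon\sC^j\to\sC^{j-1}$ be the residue followed by the inclusion. If $t$ is a local equation of $F$, then $h(t^a(\alpha+\dlog t\wedge\beta))=t^a\beta$. This gives $h^2=0$ and $\dd h+h\dd=a$. Hence $\sC^\bullet$ is exact, $h$ is injective on closed sections, and $\sC^j=\dd\sC^{j-1}\oplus h\sC^{j+1}$. Finally, $\sG^\bullet$ is an iterated extension of complexes of this kind.
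\end{proof}

\subsection{The group $W(D)$ on a resolution}\label{sec:W-res}
We first need a bound on supports.

\begin{lem}\label{lem:Support}
For $b\ge 1$, the sheaf $R^b\pi_*\Omega^j_Y(\log E)$ is supported on a closed subset of codimension at least $b+2$ in $X$.
\end{lem}
\begin{proof}
By the base filtration, it suffices to treat forms over $k$. Let $z\in D$ be a point of codimension $e\le b+1$ in $X$. The fiber of $\pi$ over $z$ has dimension at most $e-1$. The stalk at $z$ therefore vanishes, except possibly when $e=b+1\ge 2$.

In this case put $i=d-j$ and $K=R\pi_*\Omega^i_{/k}\tw{E}$. Grothendieck duality identifies $R\sH om(K,\omega_X)$ with $R\pi_*\Omega^j_{Y/k}(\log E)$. By local duality over $\sO_{X,z}$, we have to show that $H^1_z(K)=0$. There is a distinguished triangle $K\to\Omega^i_{X/k}\to\underline{\Omega}^i_D$, whose last term is the $i$-th Du Bois complex of $D_{\rm red}$. That complex lies in nonnegative degrees, and its zeroth cohomology sheaf is torsion-free on $D_{\rm red}$ (see \cite[\S\S~4, 7]{HJ}). As $z$ is not a generic point of $D$, we get $H^0_z(\underline{\Omega}^i_D)=0$. We also have $H^1_z(\Omega^i_{X/k})=0$ because $e\ge 2$. Thus $H^1_z(K)=0$.
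\end{proof}

\begin{prop}\label{prop:W-res}
There are isomorphisms $H^{d-1}(\Phi^j(D))\cong H^{d-1}(Y,\sG^j)$ which commute with $\dd$. In particular, $W(D)\cong W(\sG^\bullet)$.
\end{prop}
\begin{proof}
Put $\Omega^j_{(X,D)}=\Ker(\Omega^j_X\surj\Omega^j_D)$. If $g$ is a local equation of $D$, this sheaf is $g\Omega^j_X+\dd g\wedge\Omega^{j-1}_X$. Pull-back of forms therefore gives maps
\[
\Omega^j_{(X,D)}\xrightarrow{u}R\pi_*\Omega^j\tw{D_Y}\xrightarrow{v}R\pi_*\Omega^j\tw{E}.
\]
The Zariski and cdh cohomology of $\Omega^j$ agree on smooth $k$-schemes \cite[Cor.~2.5]{CHW}. We apply cdh descent to $\pi$ and to the cover of $E$ by its components. By \eqref{eqn:Strata}, this identifies $R\Gamma(Y,\Omega^j\tw{E})$ with the mapping fiber of $R\Gamma_\zar(X,\Omega^j)\to R\Gamma_\cdh(D,\Omega^j)$. It follows that
\[
\Phi^j(D)\simeq R\Gamma(X,\Cone(vu)).
\]

We have $\Cone(v)=R\pi_*\sG^j$. It remains to show that $\HH^q(X,\Cone(u))=0$ for $q\ge d-1$. The map $u$ is injective on $\sH^0$. It is an isomorphism wherever $\pi$ is an isomorphism and $D_{\rm red}$ is smooth, hence away from codimension two. By Lemma~\ref{lem:Support} and the projection formula, $\sH^b(\Cone(u))$ is thus supported in dimension at most $d-2-b$ for every $b\ge 0$. This gives the vanishing. All the maps that we used come from pull-back of forms, so they commute with $\dd$.
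\end{proof}

\subsection{Relation with closed forms}\label{sec:Closed}
For $1\le j\le d$, we put
\[
T_j=\Coker\big(\dd\colon H^{d-1}(Y,\sG^{d-j-1}_{/k})\to H^{d-1}(Y,\sG^{d-j}_{/k})\big).
\]

\begin{lem}\label{lem:Dual}
The dual of the $k$-vector space $T_j$ is the space of closed forms in $H^0(X,\Omega^j_{X/k}(D))$ modulo $H^0(Y,\Omega^j_{Y/k}(\log E))$. In particular, $w=\inf\{j: T_j\ne 0\}$.
\end{lem}
\begin{proof}
All forms in this proof are over $k$. Put $i=d-j$, so that $T_j=\HH^{d-1+i}(Y,\sG^{\le i})$. The inclusion $\Omega^\bullet\tw{D_Y}\subset\Omega^\bullet\tw{E}$ is a quasi-isomorphism by Lemma~\ref{lem:Graded}. The map $\HH^*(\Omega^\bullet\tw{E})\to\HH^*(\Omega^{\le i}\tw{E})$ is surjective, because the Hodge spectral sequence for the compactly supported cohomology of $U$ degenerates \cite{Deligne}. Hence $\HH^*(\Omega^{\le i}\tw{D_Y})\to\HH^*(\Omega^{\le i}\tw{E})$ is surjective in every degree. We get an exact sequence
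\[
0\to T_j\to\HH^{d+i}(\Omega^{\le i}\tw{D_Y})\to\HH^{d+i}(\Omega^{\le i}\tw{E})\to 0.
\]
For any $A$, the group $\HH^{d+i}(\Omega^{\le i}\tw{A})$ is the cokernel of $\dd\colon H^d(\Omega^{i-1}\tw{A})\to H^d(\Omega^i\tw{A})$. By Serre duality, its dual is the space of closed global sections of $\Omega^j\tw{E-A}$. For $A=E$ this space is $H^0(Y,\Omega^j(\log E))$, since global logarithmic forms are closed.

It remains to treat $A=D_Y$. A global section of $\Omega^j\tw{E-D_Y}$ defines a section of $\Omega^j_X(D)$ away from codimension two, and hence everywhere. Conversely, let $\omega\in H^0(X,\Omega^j_X(D))$ be closed. Near the generic point of a component $\{t=0\}$ of $D_Y$ of multiplicity $m$, we can write $\pi^*\omega=\alpha/t^m$ with $\alpha$ regular. Then $m\dlog t\wedge\alpha=\dd\alpha$ is regular, so that $\alpha\in t\,\Omega^j(\log E)$. Thus $\pi^*\omega$ is a section of $\Omega^j\tw{E-D_Y}$.
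\end{proof}

\section{Proof of the main result}\label{sec:Pf-main}
We now prove Theorem~\ref{thm:Main} and Corollary~\ref{cor:Field}. We keep the notations of \S~\ref{sec:Log}.

\subsection{Review of Bloch's formula with modulus}\label{sec:Bloch}
The relations in $\CH_0(X|D)$ are the divisors of rational functions congruent to $1$ modulo $\nu^*D$, where $\nu\colon C\to X$ is the normalization of an integral curve not contained in $D$. Every such $\nu$ lifts uniquely to $Y$. Together with \cite[Thm.~1.1(1)]{BK}, this gives
\begin{equation}\label{eqn:Birat}
\CH_0(X|D)=\CH_0(Y|D_Y),\qquad H^S_0(U)=\CH_0(Y|E).
\end{equation}

For an effective divisor $A$ with support $E$, let $\sV_A$ be the Nisnevich sheaf $\Ker(\sK^M_{d,Y}\to\sK^M_{d,A})$. It is locally generated by the symbols $\{1+a,u_2,\dots,u_d\}$, where $a\in\sO_Y(-A)$ and the $u_i$ are units (see \cite[2.1]{RS1}).

\begin{thm}[R\"ulling--Saito]\label{thm:RS}
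The classes of the closed points of $U$ induce an isomorphism $\CH_0(Y|A)\cong H^d_\nis(Y,\sV_A)$.
\end{thm}
\begin{proof}
The map exists and is surjective by \cite[\S~1, Thm.~1.1]{RS1}. For injectivity we use \cite[Thm.~1.6]{RS2}. It says that if $G$ is a reciprocity sheaf and $g\in G(U)$ has modulus $(Y,A)$, then the evaluation map $\sZ_0(U)\to G(k)$ defined by $g$ factors through $H^d_\nis(Y,\sV_A)$. We take for $G$ the Nisnevich sheafification of the presheaf $h_0(Y,A)$ of \cite{KSY}. This is a reciprocity sheaf by \cite[Thm.~0.1]{Saito}, and $G(k)=\CH_0(Y|A)$ (see \cite[1.2]{RS2}). The class of the identity of $U$ has modulus $(Y,A)$, and its evaluation map is the quotient map $\sZ_0(U)\to\CH_0(Y|A)$. We obtain a left inverse.
\end{proof}

\begin{lem}\label{lem:Base-change}
For any field extension $K/k$, the kernel of the base change map $\Ker(\phi_{X|D})\to\Ker(\phi_{X_K|D_K})$ is a torsion group.
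\end{lem}
\begin{proof}
We identify $\phi_{X|D}$ with $H^d_\nis(Y,\sV_{D_Y})\to H^d_\nis(Y,\sV_E)$. A cohomology class which dies over $K$ dies over a finitely generated $k$-subalgebra of $K$. Hence it dies over a residue field $k'$ of that algebra which is finite over $k$. By Theorem~\ref{thm:RS} and push-forward of 0-cycles, the class is killed by $[k':k]$.
\end{proof}

\subsection{The exact sequence}\label{sec:Exact}
Put $\sF=\Ker(\sK^M_{d,Y^0}\to\sK^M_{d,Y^1})$ and $\sB=\Ker(\dd\colon\sG^d\to\sG^{d+1})$. By Lemma~\ref{lem:Graded}, there is a resolution
\begin{equation}\label{eqn:B}
0\to\sG^0\to\cdots\to\sG^{d-1}\to\sB\to 0.
\end{equation}
Thus $H^{d-1}(Y,\sB)=W(D)$ in both the Zariski and the Nisnevich topology. By \eqref{eqn:Strata}, $\dlog$ takes sections of $\sF$ to closed sections of $\Omega^d\tw{E}$. It therefore defines a map $\sF\to\sB$, and we let $\rho$ be the induced map on $H^{d-1}_\nis$.

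\begin{prop}\label{prop:Exact}
There is an exact sequence
\[
H^{d-1}_\nis(Y,\sF)\xrightarrow{\rho}W(D)\xrightarrow{\psi}\CH_0(X|D)\xrightarrow{\phi_{X|D}}H^S_0(U)\to 0.
\]
\end{prop}
\begin{proof}
We first show that $\sF\to\sB$ is surjective. Near a point of $E$, the sheaf $\sB=\dd\sG^{d-1}$ is additively generated by the forms $\dd a\wedge\dlog x_2\wedge\dots\wedge\dlog x_d$, where $a\in\sO_Y(-E)$ and the $x_i$ are invertible away from $E$. Put $u=\sum_{l\le m}a^l/l!$ with $m\gg 0$. Then $\dlog u\equiv\dd a$ modulo $\Omega^1\tw{D_Y}$. Since $u\equiv 1$ along $E$, the symbol $\{u,x_2,\dots,x_d\}$ has trivial residue and trivial specialization at every generic point of $E$. By the Gersten resolutions on $Y^0$ and $Y^1$, it is a section of $\sF$. It maps to the given form.

Let $\sF'$ be the kernel of $\sF\to\sB$. We have inclusions $\sV_E\subset\sF$ and $\sV_{D_Y}\subset\sF'$. We claim that both are equalities away from $E_{\rm sing}$. This is clear for the first. For the second, let $t$ be a local equation of $E$ at a smooth point. By \cite[Lem.~2.4]{RS1}, for every $i\ge 1$ there is an isomorphism
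\[
\Omega^{d-1}_E\xrightarrow{\cong}\sV_{iE}/\sV_{(i+1)E},\qquad a\dlog u_2\wedge\dots\wedge\dlog u_d\mapsto\{1+at^i,u_2,\dots,u_d\}.
\]
Its composite with $\dlog$ sends $\eta$ to the class of $\dd(t^i\eta)$ in $\Omega^d\tw{iE}/\Omega^d\tw{(i+1)E}$. This class has residue $it^i\eta$, so the composite is injective. The claim follows.

Since $\dim E_{\rm sing}\le d-2$, the two inclusions induce isomorphisms on $H^d_\nis$. The proposition now follows from the cohomology sequence of $0\to\sF'\to\sF\to\sB\to 0$, using Theorem~\ref{thm:RS} and \eqref{eqn:Birat}.
\end{proof}

To study $\rho$, we express it through the smooth schemes $Y^a$. Let $\sK_n(Y)$ be the complex $\sK^M_{n,Y^0}\to\sK^M_{n,Y^1}\to\cdots$, starting in degree zero. For $n\ge 0$, let $\sL_n(Y)$ be the total complex of $(\Omega^{n+b}_{Y^a})_{a,b\ge 0}$. There is a map of complexes $\dlog\colon\sK_n(Y)\to\sL_n(Y)$. By \eqref{eqn:Strata} and Lemma~\ref{lem:Graded}, we have maps
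\begin{equation}\label{eqn:Zigzag}
\sK_d(Y)\xrightarrow{\dlog}\sL_d(Y)\xleftarrow{\simeq}\Omega^{\ge d}\tw{E}[d]\to\sG^{\ge d}[d]\xleftarrow{\simeq}\sB.
\end{equation}
They induce a homomorphism
\[
\rho'\colon\HH^{d-1}(Y,\sK_d(Y))\to W(D),
\]
and $\rho$ factors through $\rho'$. The source and target of $\rho'$ are the same in the Nisnevich and Zariski topologies. We use the Zariski topology from now on.

\subsection{The integrality lemma}\label{sec:Integral}
Let $\beta$ be the sum of all the Betti numbers of all the $Y^a$.

\begin{lem}\label{lem:Integral}
Assume that $k\subseteq\overline{\Q}$, and let $0\le n\le d$. Then the image of
\[
\dlog\colon\HH^{d-1}(Y,\sK_n(Y))\to\HH^{d-1}(Y,\sL_n(Y))
\]
is a finitely generated group of rank at most $\beta$. It is zero if $n=d$.
\end{lem}
\begin{proof}
Here absolute forms are forms over $k$. We may therefore choose an embedding $k\subset\C$ and prove the statement for $Y_\C$, with forms over $\C$. The complex $\sL_n(Y)$ involves only the $Y^a$ with $a\le d-n$, since the others have dimension less than $n$. For an abelian group $\Lambda$, let $H(\Lambda)$ be the hypercohomology in degree $n+d-1$ of the complex
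\[
\Lambda_{Y^0}\to\Lambda_{Y^1}\to\cdots\to\Lambda_{Y^{d-n}}
\]
for the classical topology. As the $Y^a$ are smooth and projective, the Hodge spectral sequence of this complex degenerates \cite[8.1.9]{Deligne}. Thus $\HH^{d-1}(Y,\sL_n(Y))$ is the subspace ${\rm F}^nH(\C)$ of $H(\C)$.

Put $\Z(n)=(2\pi i)^n\Z$ and $\Lambda=\C/\Z(n)$. We claim that the image of $\dlog$ dies in $H(\Lambda)$. On each $Y^a$, let $\sS^\bullet$ be the Zariski sheafification of the complex of smooth singular cochains with values in $\Lambda$. It computes singular cohomology, and we denote its cohomology sheaves by $\sH^q(\Lambda)$. Integration gives a map $\Omega^\bullet\to\sS^\bullet$ which commutes with restriction between the $Y^a$. The periods of $\dlog u_1\wedge\dots\wedge\dlog u_n$ lie in $\Z(n)$. Hence the composite $\sK^M_n[-n]\to\Omega^\bullet\to\sS^\bullet$ lands in the subcomplex
\[
\sT^\bullet=[\sS^0\to\cdots\to\sS^{n-1}\to\dd\sS^{n-1}].
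\]
The map to $H(\Lambda)$ therefore factors through $\HH^{n+d-1}$ of the total complex of $(\sT^\bullet_{Y^a})_{a\le d-n}$. This group has a finite filtration by subquotients of the groups
\[
H^p_\zar(Y^a,\sH^q(\Lambda)),\qquad p+q+a=n+d-1,\quad q\le n-1,\quad a\le d-n.
\]
The inequalities force $p\ge n>q$. All these groups vanish, since $\sH^q(\Lambda)$ has a flasque resolution of length $q$ by the Bloch--Ogus theorem \cite{BO}. This proves the claim.

It follows that the image of $\dlog$ lies in the image of $H(\Z(n))$, which is finitely generated of rank at most $\beta$. If $n=d$, then $H(\C)=H^{2d-1}(Y(\C),\C)$. An integral class in ${\rm F}^d$ then lies in ${\rm F}^d\cap\overline{{\rm F}^d}=0$.
\end{proof}

\subsection{Finitely generated fields}\label{sec:Key}
The following is the central step of the proof.

\begin{prop}\label{prop:Key}
Assume that $k$ is finitely generated and $r\ge 1$. If $W(D_{k'})\ne 0$ for some finite extension $k'/k$, then $\Ker(\phi_{X|D})$ has infinite rank.
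\end{prop}
\begin{proof}
We choose a smooth integral affine $\Q$-scheme $S=\Spec R$ with function field $k$ and with global \'etale coordinates. After shrinking $S$, we can extend $Y$ to a smooth projective morphism $f\colon\sY\to S$, and $E$ to a relative simple normal crossing divisor. The sheaves $\sG^j$ and $\sB$, the resolution \eqref{eqn:B} and the maps \eqref{eqn:Zigzag} are then defined on $\sY$ by the same formulas. The $\sG^j$ are coherent, and $R^qf_*\sG^j=0$ for $q\ge d$. The number $\beta$ is the same for all fibers of $f$.

\vskip .2cm

{\bf Step 1.} We encode $W(D)$ in a module over the ring $\Delta$ of differential operators on $R$. We can assume that $R^{d-1}f_*\sG^{d-2}$ and $R^{d-1}f_*\sG^{d-1}$ are free, of ranks $a$ and $b$. The map $\dd$ between them satisfies $\dd(gv)=g\,\dd v+\dd g\wedge v$ for $g\in\sO_S$. It is thus a differential operator, given by a $b\times a$ matrix $P$ over $\Delta$. We define a right $\Delta$-module by
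\[
M=\Delta^b/P\Delta^a.
\]
For a left $\Delta$-module $L$, we have $M\otimes_\Delta L=L^b/PL^a$. In particular, $M\otimes_\Delta k'=W(D_{k'})$ by Proposition~\ref{prop:W-res} and flat base change. This is a nonzero quotient of $M\otimes_Rk'$, so that $M\otimes_Rk\ne 0$.

The graded module of $M$ for the order filtration is finitely generated over a polynomial ring over $R$. By generic freeness, it is free over $R$ after we shrink $S$. Its homogeneous components are then projective, and the filtration splits over $R$. Thus $M$ is a nonzero direct sum of finitely generated projective $R$-modules. For every closed point $s\in S$, with maximal ideal $\fm$ and residue field $\Q(s)$, we conclude that
\begin{equation}\label{eqn:Fiber}
\dim_\Q(M/M\fm)\ge[\Q(s):\Q].
\end{equation}

\vskip .2cm

{\bf Step 2.} We fix $s$ and construct a surjection $W(D)\surj M/M\fm$. Choose a regular system of parameters $t_1,\dots,t_r$ of $R_\fm$, and put $\fp_i=(t_1,\dots,t_i)$. Let $\sY_i$ be the base change of $\sY$ to the local ring at $\fp_i$, and let $Y_i$ be its closed fiber. Thus $Y_0=Y$, and $Y_r$ is the fiber $Y_s$ over $s$. The closed subset $Z_i=\{t_1=\dots=t_i=0\}$ of $\sY_{i+1}$ is the union of $Y_i$ and $Y_{i+1}$. For a bounded complex of abelian sheaves $\sC$ on $\sY$, excision gives exact sequences
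\begin{equation}\label{eqn:Loc}
\HH^q_{Y_i}(\sY_i,\sC)\to\HH^{q+1}_{Y_{i+1}}(\sY_{i+1},\sC)\to\HH^{q+1}_{Z_i}(\sY_{i+1},\sC).
\end{equation}
Composing the first arrows, we obtain a map
\[
\partial\colon\HH^{d-1}(Y,\sC)\to\HH^{d-1+r}_{Y_s}(\sY,\sC)
\]
which is natural in $\sC$.

The set $Z_i$ is defined by $i$ equations from the affine base, and $R^qf_*\sG^j=0$ for $q\ge d$. Hence $H^q_{Z_i}(\sY_{i+1},\sG^j)=0$ for $q\ge d+i$. By \eqref{eqn:B}, the same holds for $\sB$. It follows from \eqref{eqn:Loc} that $\partial$ is surjective for $\sC=\sB$.

Similarly, $H^q_{Y_s}(\sY,\sG^j)$ vanishes for $q\ge d+r$, and equals $H^r_\fm(R^{d-1}f_*\sG^j)$ for $q=d-1+r$. Using \eqref{eqn:B} and the standard isomorphism of left $\Delta$-modules $H^r_\fm(R)\cong\Delta/\Delta\fm$, we get
\[
H^{d-1+r}_{Y_s}(\sY,\sB)=M\otimes_\Delta H^r_\fm(R)\cong M/M\fm.
\]
We have thus constructed a surjection $\partial\colon W(D)\surj M/M\fm$.

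\vskip .2cm

{\bf Step 3.} We show that the image of $\partial\circ\rho'$ has rank at most $\beta$. By \eqref{eqn:Zigzag} and the naturality of $\partial$, this composite factors through
\begin{equation}\label{eqn:Supp}
\dlog\colon\HH^{d-1+r}_{Y_s}(\sY,\sK_d(\sY))\to\HH^{d-1+r}_{Y_s}(\sY,\sL_d(\sY)).
\end{equation}
Put $n=d-r$. Each $Y^a_s$ is smooth of codimension $r$ in $\sY^a$. Hence the local cohomology sheaves $\sH^q_{Y_s}$ of $\Omega^j_{\sY^a}$ vanish for $q\ne r$. By the Gersten resolution, the same holds for $\sK^M_{d,\sY^a}$, and $\sH^r_{Y_s}(\sK^M_{d,\sY^a})\cong\sK^M_{n,Y^a_s}$. If $n<0$, the source of \eqref{eqn:Supp} is therefore zero. Assume that $n\ge 0$.

For any abelian sheaf, let $\delta$ be the iterated connecting map from its local sections over $\{t_1\cdots t_r\ne 0\}$ to its $\sH^r_{Y_s}$. For $\sK^M_d$, this is the iterated tame symbol. Up to a fixed sign, the inverse of the above isomorphism is thus
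\[
\{\bar u_1,\dots,\bar u_n\}\mapsto\delta\{u_1,\dots,u_n,t_1,\dots,t_r\}.
\]
For forms, $\delta$ gives the \v{C}ech presentation of local cohomology. The kernel of restriction to $Y^a_s$ is generated by the $t_i$ and the $\dd t_i$. Hence
\[
\bar\eta\mapsto\delta(\eta\wedge\dlog t_1\wedge\dots\wedge\dlog t_r)
\]
is a well-defined map $\Omega^j_{Y^a_s}\to\sH^r_{Y_s}(\Omega^{j+r}_{\sY^a})$. It commutes with $\dd$ and with restriction between strata. By the naturality of $\delta$, we get a commutative square of complexes
\[
\xymatrix{
\sK_n(Y_s)\ar[r]^-{\dlog}\ar[d]_-{\cong} & \sL_n(Y_s)\ar[d]\\
\sH^r_{Y_s}(\sK_d(\sY))\ar[r]^-{\dlog} & \sH^r_{Y_s}(\sL_d(\sY)),}
\]
in which $\sH^r_{Y_s}$ is applied termwise. The map \eqref{eqn:Supp} is obtained by applying $\HH^{d-1}(Y_s,-)$ to the bottom row. Lemma~\ref{lem:Integral}, applied to $Y_s$ over the number field $\Q(s)$, shows that its image has rank at most $\beta$.

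\vskip .2cm

By Proposition~\ref{prop:Exact} and Step~2, the group $\Ker(\phi_{X|D})=\Coker(\rho)$ maps onto $\Coker(\partial\circ\rho')$. By \eqref{eqn:Fiber} and Step~3, its rank is at least $[\Q(s):\Q]-\beta$. Since $\dim S\ge 1$, the closed points of $S$ have unbounded degree. The proposition follows.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:Main} and Corollary~\ref{cor:Field}}\label{sec:Pf}
The exact sequence of the theorem is part of Proposition~\ref{prop:Exact}. It gives (3) $\Rightarrow$ (1), and (1) $\Rightarrow$ (2) is trivial. Since $W(D)$ is a $\Q$-vector space, (2) $\Rightarrow$ (3) follows from the last two assertions of the theorem, which we now prove.

If $r=0$, then $\rho'=0$ by the case $n=d$ of Lemma~\ref{lem:Integral}. Hence $\psi$ is injective.

Suppose that $r\ge 1$ and that $W(D_K)\ne 0$ for an algebraic extension $K/k$. For the theorem, we take $K=k$. The field $K$ is the filtered union of finite extensions $k_1'$ of finitely generated subfields $k_1\subseteq k$. We may require that $k_1$ be transcendental over $\Q$, and that $X$, $D$, $\pi$ and the components of $E$ be defined over $k_1$. The formation of $W(\sG^\bullet)$ commutes with such unions. Hence it is nonzero over some $k_1'$. By Proposition~\ref{prop:Key}, the kernel of $\phi$ over $k_1$ has infinite rank. By Lemma~\ref{lem:Base-change}, so does $\Ker(\phi_{X|D})$. This proves Theorem~\ref{thm:Main}.

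The same argument proves the second assertion of Corollary~\ref{cor:Field} when $r\ge 1$. When $r=0$, that assertion follows from $W(D_K)=W(D)\otimes_kK$. The first assertion follows from Lemma~\ref{lem:Base-change} and the implication (2) $\Rightarrow$ (1). \qed

\begin{remk}\label{remk:char-p}
Corollary~\ref{cor:Field} is false over a finite field $k$ of characteristic two. Let $C$ be an ordinary elliptic curve over $k$ and put $J=C\times C$. Let $X$ be the minimal resolution of $J/\{\pm 1\}$, and let $U=(J\setminus J[2])/\{\pm 1\}$. The natural \'etale double cover of $U$ is wildly ramified at infinity on the image of $C\times 0$. If $D$ is a sufficiently large divisor with support $X\setminus U$, this cover gives a character of $\CH_0(X|D)$ which does not factor through $H^S_0(U)$. So $\phi_{X|D}$ is not injective.

On the other hand, $\pi_1^{\rm ab}(U_{\bar k})$ is finite, because the involution acts by $-1$ on $\pi_1(J_{\bar k})$. By class field theory \cite{KS}, \cite{BKS}, the degree zero parts of the groups $\CH_0(X_{k'}|D_{k'})$, for $k'/k$ finite, are quotients of this group, compatibly with the norm maps. The norm maps are therefore eventually bijective, and the pull-back maps have zero colimit. Thus $\CH_0(X_{\bar k}|D_{\bar k})=\Z$, and $\phi$ is an isomorphism over $\bar k$.
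\end{remk}

\section{Closed forms and log canonical pairs}\label{sec:Appl}
This section contains the proofs of Theorems~\ref{thm:Forms} and~\ref{thm:LC}. By Theorem~\ref{thm:Main} and Proposition~\ref{prop:W-res}, our task in each case is to decide whether $W(\sG^\bullet)$ vanishes.

\subsection{Proof of Theorem~\ref{thm:Forms}}
Since $W$ is right exact, the base filtration induces a finite filtration of $W(\sG^\bullet)$. Its graded pieces are quotients of $\Omega^a_k\otimes_kT_{a+1}$, for $0\le a\le d-1$. The first factor vanishes for $a>r$. The second vanishes for $a\le w-2$, by Lemma~\ref{lem:Dual}. This proves (1).

For (2), we choose the resolution over $k_0$. Let $\sG^\bullet_0$ be the corresponding complex of forms over $k_0$, and let $N^\bullet$ be the complex of $k_0$-vector spaces with $N^j=H^{d-1}(\sG^j_0)$. Passing from forms over $\Q$ to forms over $k_0$ gives a surjection $\sG^\bullet\surj\Omega^\bullet_{k/k_0}\otimes_{k_0}\sG^\bullet_0$. Applying $H^{d-1}$ termwise, we get a surjection of complexes onto $\Omega^\bullet_{k/k_0}\otimes_{k_0}N^\bullet$. By Lemma~\ref{lem:Dual} over $k_0$, there is a nonzero linear form on $N^{d-w}/\dd N^{d-w-1}$. We view it as a surjective map of complexes $N^\bullet\to k_0[w-d]$. The composite yields a surjection
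\[
W(\sG^\bullet)\surj\Omega^{w-1}_{k/k_0}/\dd\Omega^{w-2}_{k/k_0}.
\]
Let $x_1,\dots,x_{w-1}\in k$ be algebraically independent over $k_0$. The form $\dlog x_1\wedge\dots\wedge\dlog x_{w-1}$ is not exact. Otherwise, by taking a trace, it would be exact over a rational function field $k_0(x_1,\dots,x_m)$. This is impossible because its iterated residue is $\pm 1$. Thus $W(\sG^\bullet)\ne 0$, which proves (2).

The last assertion follows by taking for $k_0$ a finitely generated field of definition if $r=\infty$, and the given number field otherwise. \qed

\subsection{Proof of Theorem~\ref{thm:LC}(1)}
The inequality $w\ge c$ is a version for closed forms of the extension theorems of Flenner \cite{Flenner} and of \cite[Appendix]{KRT}. We follow the method of Graf \cite{Graf}, which combines the negativity lemma with Bogomolov--Sommese vanishing.

Both numbers are invariant under field extension. We may thus assume that $k=\C$, and we use forms over $\C$. Let $\omega\in H^0(X,\Omega^j_X(D))$ be a closed form which is not logarithmic on $Y$. Let $A\ne 0$ be the least effective divisor such that $\pi^*\omega$ is a section of $\Omega^j_Y(\log E)(A)$. The proof of Lemma~\ref{lem:Dual} gives $A\le D_Y-E$. As $D$ is reduced, $A$ is exceptional. By \cite[Thm.~1.5]{GKKP}, the sheaf $\pi_*\Omega^j_Y(\log E)$ is reflexive on the locus where $(X,D)$ is log canonical. Hence $\pi(A)$ does not meet that locus, and $\dim\pi(A)\le d-c$.

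Since $X$ is smooth, there is an exceptional divisor $H$ such that $-H$ is $\pi$-ample. By the negativity lemma, $H$ is effective and contains every exceptional prime divisor. Let $\lambda>0$ be the least rational number with $\lambda H\ge A$. Choose a component $F$ of $A$ which does not occur in $\lambda H-A$, and put $\Sigma=(E-F)|_F$. Let $G$ be a connected component of a general fiber of $F\to\pi(F)$. Then $G$ is smooth, $\Sigma|_G$ has simple normal crossings, and $\dim G\ge c-1$. Moreover, the divisor
\[
-A|_G=-\lambda H|_G+(\lambda H-A)|_G
\]
is the sum of an ample and an effective $\Q$-divisor. It is therefore big.

The image of $\pi^*\omega$ in $\Omega^j_Y(\log E)(A)|_F$ is closed, and it is nonzero by the minimality of $A$. By Lemma~\ref{lem:Graded}, its residue is a nonzero section of $\Omega^{j-1}_F(\log\Sigma)(A)$. The bundle $\Omega^1_F(\log\Sigma)|_G$ is an extension of $\Omega^1_G(\log\Sigma|_G)$ by a trivial bundle. We thus obtain a nonzero map $\sO_G(-A)\to\Omega^i_G(\log\Sigma|_G)$ for some $i\le j-1$. By Bogomolov--Sommese vanishing \cite[Cor.~6.9]{EV}, an invertible subsheaf of the target has Iitaka dimension at most $i$. Hence $j-1\ge i\ge\dim G\ge c-1$.

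This proves that $w\ge c$. The remaining assertions follow from Theorem~\ref{thm:Forms}(1). \qed

\subsection{Proof of Theorem~\ref{thm:LC}(2)}
A reduced curve on a smooth surface over $k$ is seminormal if and only if its geometric singularities are nodes. In that case the pair is log canonical. Both conditions are therefore sufficient by part (1).

Conversely, assume that $r\ge 1$ and that $D$ is not nodal. We successively blow up points at which the reduced total transform of $D$ is neither smooth nor nodal, until none is left. Let $F\cong\P^1_{k'}$ be the last exceptional curve, and let $\sigma$ be the multiplicity of the reduced total transform at the last center. The strict transform meets $F$ transversally in $\sigma$ geometric points. So the center was an ordinary $\sigma$-fold point, and hence $\sigma\ge 3$. We obtain $Y$ by further blowing up the nodes of the individual components. None of these lies on $F$.

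We now have $E+F\le D_Y$ and $\sO_Y(-E)|_F\cong\sO(1-\sigma)$. By Lemma~\ref{lem:Graded}, the group $W(\sG^\bullet)$ maps onto $H^1(F,\Omega^1_F(\log\Sigma)(-E))$. There is an exact sequence
\[
0\to\Omega^1_{k'}\otimes_{k'}\sO(1-\sigma)\to\Omega^1_F(\log\Sigma)(-E)\to\sO(-1)\to 0.
\]
It identifies this cohomology group with $\Omega^1_{k'}\otimes_{k'}H^1(F,\sO(1-\sigma))$, which is nonzero since $r\ge 1$ and $\sigma\ge 3$. \qed

\section{An expectation of Binda and Krishna}\label{sec:Cone}
We finish with the proof of Theorem~\ref{thm:Cone}, whose notations we keep. Twisted absolute forms enter the $K$-theory of cones in a similar way in \cite{CHWW}. For the role of the arithmetic Kodaira--Spencer map in the study of cycles, see \cite{GG}.

Put $m=\dim B=d-2\ge 1$, and note that $\omega_B\cong\sO_B(1)$. The exact sequence $0\to\Omega^1_k\otimes_k\sO_B\to\Omega^1_B\to\Omega^1_{B/k}\to 0$ gives a connecting map
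\[
\kappa\colon H^{m-1}(B,\Omega^1_{B/k}(1))\to\Omega^1_k\otimes_kH^m(B,\sO_B(1))\cong\Omega^1_k.
\]
By Serre duality, the transpose of $\kappa$ is the Kodaira--Spencer map. Hence $\Coker(\kappa)$ has dimension $r-\mu$.

\begin{prop}\label{prop:Cone}
There is an isomorphism $W(D)\cong\bigwedge^{d-1}_k\Coker(\kappa)$.
\end{prop}
\begin{proof}
We take for $Y$ the blow-up of the vertex, with exceptional divisor $F=\P^{d-1}_k$. Let $\widetilde D$ be the strict transform of $D$. Then $E=\widetilde D+F$, $D_Y=\widetilde D+(d+1)F$ and $\widetilde D\cap F=B$. We filter $\sG^\bullet$ by means of the divisors $\widetilde D+lF$. By Lemma~\ref{lem:Graded}, the value of $W$ on the $l$-th graded piece is
\[
W_l=H^{d-1}\big(F,\Omega^{d-1}_F(\log B)(-B)(l)\big),\qquad 1\le l\le d.
\]
The sheaf $\Omega^{d-1}_F(\log B)(-B)$ is the kernel of $\Omega^{d-1}_F\surj\Omega^{d-1}_B$. By Bott vanishing and the base filtration, $\Omega^{d-1}_F(l)$ has no higher cohomology. Therefore $W_l\cong H^m(B,\Omega^{d-1}_B(l))$.

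The base filtration of $\Omega^{d-1}_B(l)$ has graded pieces $\Omega^{d-1-i}_k\otimes_k\Omega^i_{B/k}(l)$. By Akizuki--Nakano vanishing, $H^q(B,\Omega^i_{B/k}(l))=0$ for $q+i>m$. Moreover, $H^m(B,\sO_B(l))=0$ for $l\ge 2$. It follows that $W_l=0$ for $l\ge 2$, and right exactness gives $W(D)\cong W_1$.

For $l=1$, only the piece with $i=0$ contributes to $H^m$, and only the pieces with $i\le 1$ contribute to $H^{m-1}$. Hence $W_1$ is the cokernel of the connecting map
\[
\Omega^{d-2}_k\otimes_kH^{m-1}(B,\Omega^1_{B/k}(1))\to\Omega^{d-1}_k,\qquad\eta\otimes x\mapsto\eta\wedge\kappa(x).
\]
This cokernel is $\bigwedge^{d-1}_k\Coker(\kappa)$.
\end{proof}

{\bf Proof of Theorem~\ref{thm:Cone}.}
The hypersurface $D$ has dimension at least two and a single singular point, so it is normal. By Proposition~\ref{prop:Cone}, we have $W(D)=0$ if and only if $r-\mu\le d-2$. We now apply Theorem~\ref{thm:Main}. \qed

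\vskip .2cm

For the two quartic cones of the introduction, we have $r=2$. The Fermat curve has $\mu=0$. The curve $x^4+y^4+z^4+tx^2y^2=0$ has $\mu=1$, because $x^2y^2$ is nonzero in its Jacobian ring. In both cases the pair fails to be log canonical exactly at the vertex, so that $w\ge c=3$. Over $\C$, neither map is an isomorphism by Theorem~\ref{thm:Cone}. Hence $w$ is finite by Theorem~\ref{thm:Forms}, and so $w=3$.

\begin{thebibliography}{99}

\bibitem{BCKS} F. Binda, J. Cao, W. Kai, R. Sugiyama, \emph{Torsion and divisibility for reciprocity sheaves and 0-cycles with modulus}, J. Algebra {\bf 469} (2017).

\bibitem{BK} F. Binda, A. Krishna, \emph{Suslin homology via cycles with modulus and applications}, Trans. Amer. Math. Soc. {\bf 376} (2023).

\bibitem{BK2} F. Binda, A. Krishna, \emph{Zero-cycle groups on algebraic varieties}, J. \'Ec. polytech. Math. {\bf 9} (2022); arXiv:2104.07968.

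\bibitem{BKS} F. Binda, A. Krishna, S. Saito, \emph{Bloch's formula for 0-cycles with modulus and higher dimensional class field theory}, J. Algebraic Geom. {\bf 32} (2023).

\bibitem{BO} S. Bloch, A. Ogus, \emph{Gersten's conjecture and the homology of schemes}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 7} (1974).

\bibitem{CHWW} G. Corti\~nas, C. Haesemeyer, M. Walker, C. Weibel, \emph{$K$-theory of cones of smooth varieties}, J. Algebraic Geom. {\bf 22} (2013).

\bibitem{CHW} G. Corti\~nas, C. Haesemeyer, C. Weibel, \emph{$K$-regularity, cdh-fibrant Hochschild homology, and a conjecture of Vorst}, J. Amer. Math. Soc. {\bf 21} (2008).

\bibitem{Deligne} P. Deligne, \emph{Th\'eorie de Hodge II, III}, Publ. Math. IH\'ES {\bf 40} (1971) and {\bf 44} (1974).

\bibitem{EM} E. Elmanto, M. Morrow, \emph{Motivic cohomology of equicharacteristic schemes}, arXiv:2309.08463.

\bibitem{EV} H. Esnault, E. Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar {\bf 20}, Birkh\"auser, 1992.

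\bibitem{Flenner} H. Flenner, \emph{Extendability of differential forms on non-isolated singularities}, Invent. Math. {\bf 94} (1988).

\bibitem{Graf} P. Graf, \emph{Bogomolov--Sommese vanishing on log canonical pairs}, J. Reine Angew. Math. {\bf 702} (2015).

\bibitem{GKKP} D. Greb, S. Kebekus, S. Kov\'acs, T. Peternell, \emph{Differential forms on log canonical spaces}, Publ. Math. IH\'ES {\bf 114} (2011).

\bibitem{GG} M. Green, P. Griffiths, \emph{On the tangent space to the space of algebraic cycles on a smooth algebraic variety}, Ann. of Math. Stud. {\bf 157}, Princeton Univ. Press, 2005.

\bibitem{HJ} A. Huber, C. J\"order, \emph{Differential forms in the h-topology}, Algebr. Geom. {\bf 1} (2014).

\bibitem{KSY} B. Kahn, S. Saito, T. Yamazaki, \emph{Reciprocity sheaves, II}, Homology Homotopy Appl. {\bf 24} (2022).

\bibitem{KRT} S. Kebekus, E. Rousseau, F. Touzet, \emph{Irregularities of special C-pairs}, arXiv:2601.07318.

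\bibitem{Kerz} M. Kerz, \emph{The Gersten conjecture for Milnor $K$-theory}, Invent. Math. {\bf 175} (2009).

\bibitem{KS} M. Kerz, S. Saito, \emph{Chow group of 0-cycles with modulus and higher-dimensional class field theory}, Duke Math. J. {\bf 165} (2016).

\bibitem{RS1} K. R\"ulling, S. Saito, \emph{Cycle class maps for Chow groups of zero-cycles with modulus}, J. Pure Appl. Algebra {\bf 227} (2023); arXiv:2111.00214.

\bibitem{RS2} K. R\"ulling, S. Saito, \emph{Ramification theory of reciprocity sheaves, I: Zariski--Nagata purity}, J. Reine Angew. Math. {\bf 797} (2023); arXiv:2111.01459.

\bibitem{Saito} S. Saito, \emph{Purity of reciprocity sheaves}, Adv. Math. {\bf 366} (2020).

\bibitem{Schmidt} A. Schmidt, \emph{Singular homology of arithmetic schemes}, Algebra Number Theory {\bf 1} (2007).

\end{thebibliography}

\end{document}
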